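\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\co}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\om}{\bm{\omega}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mp}{\widetilde{\mathrm{SL}}_2(\Z)}
\newcommand{\regtheta}{\Theta^{\mathrm{reg}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
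\numberwithin{equation}{subsection}

\title{A short proof of the integrality of Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Howard and Madapusi Pera determined the divisor of a Borcherds product on the
integral model of an orthogonal Shimura variety. We give a short proof of their
theorem, which needs neither a $q$-expansion principle nor a study of the fibers
of bad reduction. It also shows that the integer by which one must multiply the
input form can always be taken to be $24$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}

Borcherds \cite{Bor95,Bor98} showed how to lift a weakly holomorphic modular form
in one variable to a meromorphic modular form on a complex orthogonal Shimura
variety. The divisor of the lift is an explicit combination of special divisors.
The variety and its special divisors have integral models
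\cite{Kis10,KM16,Mad16,AGHM17,AGHM18}, and arithmetic applications require the
formula for the divisor to remain true on them.

Bruinier, Burgos Gil and K\"uhn \cite{BBK07} proved such a formula for Hilbert
modular surfaces, and H\"ormann \cite{Hor14} treated isotropic quadratic spaces at
primes of good reduction. The general statement allows bad reduction, compact
Shimura varieties, and special divisors with vertical components. It is the main
theorem of Howard and Madapusi Pera \cite{HM20}.

We give a new proof of this theorem in its full generality. The earlier proofs
take their arithmetic information from the product expansion at a cusp. Ours
obtains it by restricting one Borcherds product along two different embeddings.


\subsection{Orthogonal Shimura varieties}

Let $(L,Q)$ be an even lattice of signature $(n,2)$ with $n\ge 1$. Write
$V=L\otimes\Q$ and $[x,y]=Q(x+y)-Q(x)-Q(y)$. The group $G=\mathrm{GSpin}(V)$ and
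the domain
\[
\DD=\{z\in V_\C : [z,z]=0,\ [z,\bar z]<0\}/\C^\times
\]
form a Shimura datum. Let $K_L=G(\A_f)\cap C(L\otimes\widehat\Z)^\times$, where
$C$ denotes the Clifford algebra.

Fix a finite set of primes $\Omega$ outside of which $L$ is maximal, and put
$\Z_\Omega=\Z[1/p:p\in\Omega]$. Let $K=\prod_pK_p$ be an open subgroup of $K_L$
that agrees with $K_L$ at every $p\notin\Omega$. The Shimura variety of level $K$
has a normal and flat model $\cS_K(G,\DD)$ over $\Z_\Omega$. On it there are
effective Cartier divisors $\cZ(m,\mu)$, for $m\in\Q_{>0}$ and $\mu\in L^\vee/L$,
and a line bundle $\om$. The pullback of $\om$ to $\DD$ is the tautological
bundle, which we metrize by
\begin{equation}\label{metric}
\|z\|^2=-\frac{[z,\bar z]}{4\pi e^{\gamma}},\qquad \gamma=-\Gamma'(1).
\end{equation}


\subsection{Borcherds products}

Let $\rho_L$ be the Weil representation of $\Mp$ on $\fS_L=\C[L^\vee/L]$, and let
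$\phi_\mu\in\fS_L$ be the characteristic function of $\mu$. Denote by $M^!(L)$ the
space of weakly holomorphic forms
\[
f(\tau)=\sum_{m\gg-\infty}\ \sum_{\mu\in L^\vee/L}c(m,\mu)\,q^m\phi_\mu
\]
of weight $1-n/2$ and representation $\bar\rho_L$. We call $f$ \emph{integral} if
every $c(m,\mu)$ is an integer. In that case the regularized theta lift
$\regtheta(f)$ is a Green function for the divisor
\[
\cZ(f)=\sum_{m>0}\ \sum_{\mu\in L^\vee/L}c(-m,\mu)\cdot\cZ(m,\mu).
\]

\begin{bigtheorem}\label{thm:main}
Suppose that $f\in M^!(L)$ is $24$ times an integral form. Then $\om^{c(0,0)}$ has
a rational section $\psi(f)$ over $\cS_K(G,\DD)$ such that
\[
\mathrm{div}(\psi(f))=\cZ(f)
\qquad\text{and}\qquad
-2\log\|\psi(f)\|=\regtheta(f).
\]
\end{bigtheorem}

As usual, the second equality is meant away from the special divisors that occur
in $\cZ(f)$. With $24$ replaced by an unspecified integer depending on $L$, this is
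Theorem A of \cite{HM20}; see also Theorem 9.1.1 and \S 9.3 there.


\subsection{Modularity of generating series}

For every integral $f$, Theorem \ref{thm:main} shows that the class
$[\cZ(f)]-c(0,0)[\om]$ in $\mathrm{Pic}(\cS_K(G,\DD))$ is killed by $24$. These
are the relations required by the modularity criterion of \cite{Bor99,McG03}.
Hence, as in \cite[\S 9.4]{HM20}, every homomorphism from the Picard group to $\C$
takes
\[
-[\om]\,\phi_0+\sum_{m>0}\ \sum_{\mu\in L^\vee/L}[\cZ(m,\mu)]\,q^m\phi_\mu
\]
to a modular form of weight $1+n/2$ and representation $\rho_L$.


\subsection{Idea of the proof}

Give the line bundle $\cL(f)=\om^{c(0,0)}\otimes\co(-\cZ(f))$ the metric
determined by $\regtheta(f)$. Theorem \ref{thm:main} says that it has a generator
of norm $1$. For an embedding of lattices $L\subset L'$, the bundle $\cL(f')$ pulls
back isometrically to $\cL(Tf')$, where $T$ is contraction with the theta series of
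the orthogonal complement. We use this pullback formula twice.

The first use is to show that, when $L$ is large, $\cL(f)$ has a generator of
\emph{constant} norm. Over $\Q$ this follows from the theorem of Borcherds and the
Koecher principle. If $L$ is self-dual at $p$, the fiber at $p$ is reduced and
irreducible, so a zero or pole along it is removed by a power of $p$. At any other
prime we prove that a multiple of $f$ is the contraction of a form for a lattice
that \emph{is} self-dual at $p$, and we pull back from there.

The second use is to remove the constant. Take Niemeier lattices $\Lambda_1$ and
$\Lambda_2$ whose theta series differ by $24\Delta$. The embedding trick of
\cite[\S 8]{Bor98} writes $\psi(f)$ as the quotient of the restrictions of two
Borcherds products, one for $L\oplus\Lambda_1$ and one for $L\oplus\Lambda_2$, both
with input $f/(24\Delta)$. These two lattices are isometric. We may therefore use
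the same Borcherds product in the numerator and the denominator, and its unknown
constant cancels.

These two steps are the new part of the argument. They replace the theory of
algebraic and integral $q$-expansions built in \cite[\S\S 2--5 and 8]{HM20}, as
well as the theorems of \cite[\S 7]{HM20} on normality of fibers and flatness of
special divisors.

The pullback formula is not new, although we prove it in full. The idea of
carrying the embedding trick to integral models by deformation theory is due to
Howard and Madapusi Pera \cite[\S\S 6.5, 6.6 and 9.2]{HM20}, who build on the
adjunction formulas of \cite{BHY15,AGHM17}. Over $\C$ the operation is the
quasi-pullback of \cite{Bor95}, which Ma \cite{Ma19} and Zemel \cite{Zem20} described
by theta contraction. Our surjectivity result for contractions is an elementary
relative of the basis problem studied by M\"uller \cite{Mul24}. The device of
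varying an auxiliary lattice to avoid the zeros of its theta series also occurs in
\cite{HM22}.


\subsection{Organization of the paper}

In \S\ref{s:models} we recall the integral models and compute the conormal bundle
of a special divisor. In \S\ref{s:theta} we prove the surjectivity of theta
contraction and the pullback formula. Theorem \ref{thm:main} is proved in
\S\ref{s:proof}.

Quoted results are stated where they are needed. Beyond the construction of the
integral models and their divisors, the only one that concerns those models is the
connectedness theorem of \cite{Mad19}, and we need it only at primes of good
reduction. That theorem, which \cite{HM20} also uses, is proved with toroidal
compactifications. They play no other part here.


\subsection{Notation and conventions}

All lattices are even and nondegenerate. An \emph{embedding} $L\subset L'$ is a
primitive isometric embedding of lattices of signatures $(n,2)$ and $(n',2)$.
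Objects attached to $L'$ carry a prime, and we write $V'=V\oplus W$ with $W$
positive definite.

The base ring $R$ is either $\Z_\Omega$ or $\Z_{(p)}$. Whenever we form a model
over $R$, the lattice is assumed to be maximal at all primes not invertible in $R$.
A \emph{generator} of a line bundle is a nowhere vanishing global section. On the
upper half-plane we write $\tau=u+iv$ and $q=e^{2\pi i\tau}$.


\section{Integral models}\label{s:models}


\subsection{Isometric embeddings}\label{ss:lattices}

We use two results of Nikulin
\cite[Corollaries 1.10.2 and 1.13.3, Theorem 1.14.2]{Nik80}.

\begin{theorem}[Nikulin]\label{thm:nikulin}
Let $D$ be the discriminant form of a lattice of signature $(a,b)$, and suppose
that $D$ is generated by $k$ elements.
\begin{enumerate}
\item If $r>k$ and $r\equiv a-b\pmod 8$, then $D$ is the discriminant form of a
positive definite lattice of rank $r$.
\item Suppose that two indefinite lattices with discriminant form $D$ have the same
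signature and rank at least $k+3$. Then every isomorphism between their
discriminant forms is induced by an isometry.
\end{enumerate}
\end{theorem}

Applying (1) to $(L,-Q)$ and gluing, we obtain an embedding $L\subset L^\diamond$
with $L^\diamond$ unimodular. Let $\Lambda\subset L^\diamond$ be the orthogonal
complement of $L$. Orthogonal projection gives isomorphisms
$L^\diamond/\Lambda\cong L^\vee$ and $L^\diamond/L\cong\Lambda^\vee$. For each
$\mu\in L^\vee/L$ choose $\lambda_\mu\in\Lambda^\vee$ with
\begin{equation}\label{glue}
\mu+\lambda_\mu\subset L^\diamond .
\end{equation}
Then $\mu\mapsto\lambda_\mu$ is a bijection $L^\vee/L\to\Lambda^\vee/\Lambda$.

\begin{definition}
Let $\mathbb H$ be the hyperbolic plane over $\Z$, and let
$L_0=\mathbb H\oplus\mathbb H\oplus E_8$, a unimodular lattice of signature
$(10,2)$. A lattice of signature $(n,2)$ is \emph{large} if it contains $L_0$.
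\end{definition}


\subsection{The models and their special divisors}\label{ss:models}

This subsection recalls the objects that appear in Theorem \ref{thm:main},
following \cite[\S 2]{AGHM17} and \cite[\S 4]{AGHM18}. Let $\Sh_L$ be the Shimura
variety of level $K_L$, a Deligne--Mumford stack over $\Q$.

Choose $L\subset L^\diamond$ as above. The stack $\Sh_{L^\diamond}$ has a smooth
model $\cS_{L^\diamond}$ over $R$, which carries the Kuga--Satake abelian scheme
$\cA$. Let $\bm H$ be the first de Rham homology of $\cA$, and let
$\bm F\subset\bm H$ be its Hodge filtration. There are local direct summands
\[
\om\subset\bm V\subset\underline{\End}(\bm H)
\]
such that $[x,y]=xy+yx$ is a perfect scalar-valued pairing on $\bm V$, and $\om$ is
an isotropic line. Over the hermitian domain, $\bm V$ and $\bm H$ become the
constant flat bundles with fibers $L^\diamond_\C$ and $C(L^\diamond_\C)$, and the
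first acts on the second by left multiplication. At a point $z$ the fiber of $\om$
is $\C z$, and the fiber of $\bm F$ is both the kernel and the image of $z$.

For a connected scheme $S$ over $\cS_{L^\diamond}$ there is a group
$V(\cA_S)\subset\End(\cA_S)$ of \emph{special endomorphisms}, on which
$Q(x)=x\circ x$ is a positive definite $\Z$-valued quadratic form. An endomorphism
that is special at one geometric point of $S$ is special
\cite[Proposition 4.3.4]{AGHM18}.

The model $\cS_L$ is the normalization of $\cS_{L^\diamond}$ in $\Sh_L$. It is
normal, flat and of finite type over $R$, and $\om$ is defined on it by pullback.
Left multiplication by $\Lambda$ extends from the complex fiber to an isometric
inclusion $\Lambda\subset V(\cA_S)$ for every connected $S$ over $\cS_L$. The special
divisors are defined by
\begin{equation}\label{divisor def}
\cZ(m,\mu)(S)=\{x\in V(\cA_S)_\Q :
x\perp\Lambda,\ Q(x)=m,\ x+\lambda_\mu\in V(\cA_S)\}.
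\end{equation}
They have the following properties.

\begin{enumerate}
\item[(a)] The objects $\cS_L$, $\om$ and $\cZ(m,\mu)$ do not depend on
$L^\diamond$ \cite[Propositions 4.4.1 and 4.5.3]{AGHM18}.

\item[(b)] For $m>0$ the morphism $\cZ(m,\mu)\to\cS_L$ is finite and unramified.
\'Etale locally on $\cS_L$ it is a disjoint union of effective Cartier divisors,
which we call its \emph{branches}, and their sum is the Cartier divisor
$\cZ(m,\mu)$. For $g\in G(\A_f)$, its pullback along the uniformization
$z\mapsto(z,g)$ is the disjoint union of the divisors
\[
\DD(x)=\{z\in\DD:[z,x]=0\}
\]
over all $x\in V$ with $Q(x)=m$ and $g^{-1}x\in\mu+L\otimes\widehat\Z$. See
\cite[\S 2.7]{AGHM17} and \cite[\S 4.5]{AGHM18}.

\item[(c)] For $m\le0$ the stack $\cZ(m,\mu)$ is empty, except that
$\cZ(0,0)=\cS_L$.

\item[(d)] An embedding $L\subset L'$ induces a morphism $j:\cS_L\to\cS_{L'}$ with
$j^*\om'=\om$, and
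\begin{equation}\label{decomposition}
\cZ'(m,\mu')\times_{\cS_{L'}}\cS_L\ \cong
\bigsqcup_{\substack{\mu\in L^\vee/L,\ \lambda\in W\\ \mu+\lambda\subset\mu'}}
\cZ(m-Q(\lambda),\mu).
\end{equation}
Over $\C$ this sorts the vectors of $V'$ by their component $\lambda$ in $W$. See
\cite[Propositions 2.5.1 and 2.6.4]{AGHM17}.
\end{enumerate}

Properties (c) and (d) can be read off from \eqref{divisor def}. In (c), positivity
forces $x=0$, so that $\lambda_\mu$ is a special endomorphism. Then $\mu$ is
isotropic, and its $p$-part vanishes if $L$ is maximal at $p$. If instead $p$ is
invertible in $R$, the $p$-part vanishes because $\lambda_\mu$ preserves the Tate
module $C(L^\diamond\otimes\Z_p)$. For (d), use the same $L^\diamond$ for both
lattices, and split a point of the left hand side as $x+\lambda$ with
$x\perp\Lambda$ and $\lambda\in W$.

\begin{remark}
The references \cite{AGHM17,AGHM18} take $L$ to be maximal at every prime. As is
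observed in \cite[\S 6]{HM20}, the constructions do not require this at primes
invertible in $R$. Changing the lattices at such a prime changes the models by
finite \'etale covers and $\cA$ by an isogeny of invertible degree, and the
condition on cosets there is a condition on the Tate module. Likewise,
$\cS_K(G,\DD)$ is a finite \'etale cover of $\cS_L$, and its line bundle and special
divisors are pulled back from $\cS_L$.
\end{remark}


\subsection{Connectedness}

Let $\DD^\circ$ be a connected component of $\DD$, and let $\Gamma_L$ be its
stabilizer in $G(\Q)\cap K_L$.

\begin{proposition}\label{prop:connected}
If $L$ is large, then $\Sh_L(\C)=\Gamma_L\backslash\DD^\circ$. If moreover $L$ is
self-dual at $p$, then $\cS_L$ is smooth over $\Z_{(p)}$, and its special fiber is
nonempty and irreducible.
\end{proposition}

\begin{proof}
By strong approximation, the components of $\Sh_L(\C)$ are indexed by
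$\Q_{>0}\backslash\A_f^\times/\nu(K_L)$, where $\nu$ is the spinor similitude. Let
$e_1,e_2$ be a standard basis of $\mathbb H\subset L$. For
$a\in\widehat\Z^\times$, the element $(e_1+ae_2)(e_1+e_2)$ of $K_L$ has spinor
similitude $a$. So there is only one component.

If $L$ is self-dual at $p$, then $K_L$ is hyperspecial at $p$ and $\cS_L$ is the
smooth canonical model of \cite{Kis10,KM16}. For such a model at neat level,
\cite[Corollary 4.1.11]{Mad19} states that specialization is a bijection between
the geometric connected components of the two fibers. Apply this to a neat normal
subgroup of $K_L$ with the same $p$-component, and pass to the quotient. The
special fiber of $\cS_L$ is then nonempty and connected. Being smooth, it is
irreducible.
\end{proof}


\subsection{Deformation theory}

For $x\in V$ with $Q(x)>0$, let $\ell_x$ be the section $z\mapsto[z,x]$ of
$\om^{-1}$ over $\DD$. Its divisor is $\DD(x)$, so it identifies $\om$ with the
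ideal sheaf of $\DD(x)$. The next lemma says that, along the divisor, this
identification is algebraic and integral.

\begin{lemma}\label{lem:conormal}
Let $U$ be a scheme \'etale over $\cS_L$, and let $Z\subset U$ be a branch of
$\cZ(m,\mu)$ with ideal sheaf $J$. Let $h:S\to Z$ be a morphism, with $S$ flat and
of finite type over $R$. There is a unique isomorphism $h^*\om\cong h^*J$ whose
analytification is induced by $\ell_x$ wherever $Z$ is uniformized by $\DD(x)$.
\end{lemma}

\begin{proof}
Uniqueness follows from flatness, so existence is an \'etale local question. By
\eqref{divisor def}, $Z$ is locally the preimage of a branch on $\cS_{L^\diamond}$.
That branch is uniformized by the divisor of $\ell_{x+\lambda_\mu}$, a section which
restricts to $\ell_x$ on $\DD$. We may therefore assume that $L=L^\diamond$. Shrink
$U$ so that $\om$ has a generator $z$, the ideal $J$ has a generator $t$, the
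bundle $\bm H/\bm F$ is free, and $[z,y]=1$ for some section $y$ of $\bm V$.

The relations $z\bm H\subset\bm F$ and $z\bm F=0$ hold over $\C$, and hence over
$U$. Since $zy+yz=1$, the map $z:\bm H/\bm F\to\bm F$ is an isomorphism, with
inverse induced by $y$.

Let $\tilde Z\subset U$ be defined by $J^2$, and let $\xi$ be the tautological
special endomorphism of $\cA_Z$. We use the deformation theory of abelian schemes
over square-zero thickenings \cite[Chapter 2]{Lan13}. It extends the action of
$\xi$ on $\bm H|_Z$ canonically to an endomorphism $\tilde\xi$ of
$\bm H|_{\tilde Z}$, given over $\C$ by parallel transport. Moreover, $\xi$ lifts to
a closed subscheme between $Z$ and $\tilde Z$ exactly when $\tilde\xi$ preserves
$\bm F$ over that subscheme. Any such lift is special, so it maps the subscheme
into $\cZ(m,\mu)$, and hence into the branch $Z$. It follows that $Z$ is the
scheme-theoretic zero locus in $\tilde Z$ of
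\begin{equation}\label{obstruction}
\bm H/\bm F\xrightarrow{\ z\ }\bm F\xrightarrow{\ \tilde\xi\ }\bm H/\bm F .
\end{equation}
Thus \eqref{obstruction} equals $tB$, for a square matrix $B$ over $\co_Z$ whose
entries generate the unit ideal.

Over $\C$ the map $\tilde\xi$ is left multiplication by the constant vector $x$.
As $xz=[z,x]-zx$ and $z\bm H\subset\bm F$, the map \eqref{obstruction} is then
multiplication by $[z,x]$. So $B$ is the scalar matrix $[z,x]/t$ on $Z(\C)$. Because
$S$ is flat, $h^*B$ is itself a scalar $b$, and $b$ must be a unit. The required
isomorphism is $z\mapsto bt$.
\end{proof}


\section{Theta contraction}\label{s:theta}


\subsection{Weakly holomorphic forms}

We regard elements of $\fS_L$ as $L$-periodic functions on $V$ supported on
$L^\vee$, and extend them by continuity to $V\otimes\A_f$. This gives a meaning to
$c(m,x)$ for every vector $x$.

For an embedding $L\subset L'$, define $T(\tau):\fS_{L'}\to\fS_L$ by
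\[
(T(\tau)\varphi)(x)=\sum_{\lambda\in W}\varphi(x+\lambda)\,q^{Q(\lambda)}.
\]
This is the equivariant inclusion $\fS_{L'}\subset\fS_L\otimes\fS_{L'\cap W}$,
followed by pairing with the theta series of $L'\cap W$. The theta transformation
law gives
\begin{equation}\label{T modular}
T(\sigma\tau)\,\bar\rho_{L'}(\sigma)
=\epsilon_\sigma(\tau)^{n'-n}\,\bar\rho_L(\sigma)\,T(\tau)
\end{equation}
for $\sigma\in\Mp$, where $\epsilon_\sigma$ is the automorphy factor of weight
$1/2$; compare \cite[\S\S 2--3]{Ma19}. We obtain the \emph{theta contraction}
$T:M^!(L')\to M^!(L)$. The coefficients of $f=Tf'$ are the finite sums
\begin{equation}\label{coefficients}
c(m,x)=\sum_{\lambda\in W}c'(m-Q(\lambda),x+\lambda),
\end{equation}
so $T$ preserves integrality.

\begin{proposition}\label{prop:surjective}
For every prime $p$ there is an embedding $L\subset L'$, with $L'$ self-dual at
$p$, for which $T:M^!(L')\to M^!(L)$ is surjective. For every integral
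$f\in M^!(L)$ there are then an integer $d>0$ and an integral $f'\in M^!(L')$ with
$Tf'=df$.
\end{proposition}

\begin{proof}
Keep the notation of \S\ref{ss:lattices}. For a positive integer $N$ prime to $p$,
set
\[
L'=L+NL^\diamond .
\]
This lattice is self-dual at $p$, it contains $L$ primitively, and its dual contains
$L^\diamond$. Let $\varphi_\mu\in\fS_{L'}$ be the characteristic function of
$\mu+\lambda_\mu+L'$. The isomorphism $L^\diamond/L\cong\Lambda^\vee$ takes this
coset, modulo $L$, to $\lambda_\mu+N\Lambda^\vee$. Hence every coordinate of
\[
q^{-Q(\lambda_\mu)}\,T(\tau)\varphi_\mu-\phi_\mu
\]
is bounded in absolute value by
\[
\sum_{0\ne\lambda\in\Lambda^\vee}|q|^{Q(\lambda_\mu+N\lambda)-Q(\lambda_\mu)}.
\]
For large $N$ each exponent is at least $N^2Q(\lambda)/2$. The sum therefore tends
to $0$ as $N\to\infty$, uniformly for $v\ge\sqrt3/2$. Fix $N$ so large that the
vectors $T(\tau)\varphi_\mu$ form a basis of $\fS_L$ throughout this region. The
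region contains a fundamental domain, so \eqref{T modular} shows that $T(\tau)$ is
surjective for every $\tau$.

Let $\eta$ be the Dedekind eta function. Let $\Gamma\subset\Mp$ be the common kernel
of $\rho_L$, $\rho_{L'}$ and the character of $\eta$; it has finite index. The
quotient of the upper half-plane by $\Gamma$ is an affine curve, whose coordinate
ring $A$ consists of the weakly holomorphic modular functions for $\Gamma$. The
matrix $\eta^{n-n'}T$ has entries in $A$, and it is surjective modulo every maximal
ideal. It is therefore a surjection $A\otimes\fS_{L'}\to A\otimes\fS_L$.

Given $f\in M^!(L)$, let $F$ be a preimage of $\eta^{n-2}f$. Then
$f=T(\eta^{2-n'}F)$. Averaging $\eta^{2-n'}F$ over $\Gamma\backslash\Mp$, for the
action of weight $1-n'/2$ and representation $\bar\rho_{L'}$, gives by
\eqref{T modular} a preimage of $f$ in $M^!(L')$.

Finally, $M^!(L')$ is spanned by integral forms, by a theorem of McGraw
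\cite{McG03}. So an integral $f$ is a complex linear combination of finitely many
contractions of integral forms. The coefficients solve a system of linear equations
over $\Q$, and can thus be taken in $\Q$.
\end{proof}


\subsection{Regularized theta lifts}

For $x\in V$ and $z\in\DD$ put $r(x,z)=-|[z,x]|^2/[z,\bar z]\ge 0$. The Siegel theta
function of $\varphi\in\fS_L$ is
\[
\vartheta(\tau,z,g;\varphi)
=v\sum_{x\in V}\varphi(g^{-1}x)\,q^{Q(x)}e^{-4\pi v\,r(x,z)}.
\]
Let $\mathcal F_Y$ be the part of the standard fundamental domain with $v\le Y$. By
definition \cite{Bor98,Kud03}, $\regtheta(f)(z,g)$ is the constant term at $s=0$ of
the meromorphic continuation of
\[
\lim_{Y\to\infty}\int_{\mathcal F_Y}
\vartheta(\tau,z,g;f(\tau))\,v^{-s}\,\frac{du\,dv}{v^2}.
\]
In the range $v\ge1$, integrate first over $u$. The vector $x=0$ contributes
$c(0,0)/s$, which has constant term zero. Writing
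$\beta(t)=\int_1^\infty e^{-tv}\,dv/v$, we find that
\begin{equation}\label{theta formula}
\begin{split}
\regtheta(f)(z,g)={}&\int_{\mathcal F_1}\vartheta(\tau,z,g;f(\tau))\frac{du\,dv}{v^2}\\
&+\sum_{0\ne x\in V}c(-Q(x),g^{-1}x)\,\beta(4\pi r(x,z))
\end{split}
\end{equation}
away from the special divisors occurring in $\cZ(f)$. Terms with zero coefficient
are omitted.

Near any point of $\DD$ the series converges absolutely and uniformly, once finitely
many terms are removed. Indeed, the form $|x|_z^2=Q(x)+2r(x,z)$ is positive
definite, and $Q(x)$ is bounded above on the terms that occur. So
$\beta(4\pi r(x,z))$ decays like $e^{-2\pi|x|_z^2}$. On the other hand
$|Q(x)|\le|x|_z^2$, and the standard bound $c(m,\mu)=O(e^{C\sqrt m})$ shows that the
coefficients are $O(e^{C|x|_z})$.

The function $\beta(t)+\log t+\gamma$ is entire and vanishes at $t=0$. For the
metric \eqref{metric} we have $\|\ell_x\|^2=4\pi e^\gamma r(x,z)$. Consequently
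\begin{equation}\label{singular term}
\beta(4\pi r(x,z))+\log\|\ell_x\|^2
\quad\text{extends continuously by $0$ to $\DD(x)$.}
\end{equation}

\begin{definition}
For integral $f$, let $\cL(f)=\om^{c(0,0)}\otimes\co(-\cZ(f))$. We view its sections
as rational sections of $\om^{c(0,0)}$ on $\cS_L$, and metrize it by
\[
\log\|s\|_f^2=\log\|s\|^2+\regtheta(f).
\]
\end{definition}

By \eqref{theta formula} and \eqref{singular term}, this defines a continuous metric
on all of $\Sh_L(\C)$. We have $\cL(f_1+f_2)=\cL(f_1)\otimes\cL(f_2)$ as metrized
line bundles. A section $\psi(f)$ as in Theorem \ref{thm:main}, for $K=K_L$, is the
same thing as a generator of $\cL(f)$ of norm $1$.


\subsection{The pullback formula}

\begin{proposition}\label{prop:pullback}
Let $j:\cS_L\to\cS_{L'}$ be induced by an embedding $L\subset L'$. For every integral
$f'\in M^!(L')$ there is an isometric isomorphism
\[
j^*\cL(f')\cong\cL(Tf').
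\]
\end{proposition}

\begin{proof}
Put $f=Tf'$, and put $a_\lambda=c'(-Q(\lambda),\lambda)$ for $0\neq\lambda\in W$. Only
finitely many $a_\lambda$ are nonzero, and \eqref{coefficients} gives
\begin{equation}\label{weights}
c(0,0)=c'(0,0)+\sum_{\lambda\ne0}a_\lambda .
\end{equation}
On the uniformization by $\DD\times\{g\}$, with $g\in G(\A_f)$, the isomorphism will
be the quasi-pullback
\begin{equation}\label{quasi}
s\longmapsto\Big(s\cdot\prod_{\lambda\ne0}\ell_\lambda^{-a_\lambda}\Big)\Big|_{\DD}.
\end{equation}

We first construct it algebraically. Let $U'\to\cS_{L'}$ be an \'etale chart over
which each special divisor occurring in $\cZ'(f')$ is a disjoint union of branches.
For a branch $Z$ of $\cZ'(m,\mu')$, let $J_Z$ be its ideal sheaf and let
$a_Z=c'(-m,\mu')$. Then
\[
\cL(f')|_{U'}=(\om')^{c'(0,0)}\otimes\bigotimes_Z J_Z^{a_Z}.
\]
Let $U$ be a connected affine scheme \'etale over $\cS_L\times_{\cS_{L'}}U'$. It is
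normal, and hence integral. So the preimage of each $Z$ is either an effective
Cartier divisor on $U$ or all of $U$. We compare these preimages with
\eqref{decomposition}.

The preimages of the first kind make up the terms with $m>Q(\lambda)$. Their sum,
with the multiplicities $a_Z$, is the restriction to $U$ of
\[
\sum_{m_1>0}\ \sum_{\mu\in L^\vee/L}\ \sum_{\lambda\in W}
c'(-m_1-Q(\lambda),\mu+\lambda)\,\cZ(m_1,\mu),
\]
and this is $\cZ(f)$ by \eqref{coefficients}.

The preimages of the second kind are the terms with $m=Q(\lambda)$ and $\mu=0$. There
is one for each $\lambda$ with $a_\lambda\ne0$. The corresponding branch $Z$ is
uniformized by $\DD'(\lambda)$ and has $a_Z=a_\lambda$. Lemma \ref{lem:conormal} gives
an isomorphism $\om|_U\cong j^*J_Z$, induced over $\C$ by $\ell_\lambda$.

Taking the tensor product over all $Z$ and using \eqref{weights}, we obtain an
isomorphism $j^*\cL(f')|_U\cong\cL(f)|_U$ whose analytification is \eqref{quasi}.
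Since $\cS_L$ is flat, these local isomorphisms agree on overlaps, and so they glue.

It remains to compare the metrics. By continuity it suffices to do so at points
$z\in\DD$ orthogonal to no nonzero vector of $V$, as these are dense. In view of
\eqref{quasi}, we must show that
\begin{equation}\label{limit}
\regtheta(f')(z',g)+\sum_{\lambda\ne0}a_\lambda\log\|\ell_\lambda(z')\|^2
\longrightarrow\regtheta(f)(z,g)
\end{equation}
as $z'\in\DD'$ tends to $z$ outside the special divisors occurring in $\cZ'(f')$.

Apply \eqref{theta formula} to $f'$, and write the vectors of $V'$ as $x+\lambda$
with $x\in V$ and $\lambda\in W$. The element $g$ fixes $\lambda$, and
$r(x+\lambda,z)=r(x,z)$. Hence
\[
\vartheta'(\tau,z,g;f'(\tau))=\vartheta(\tau,z,g;f(\tau)),
\]
and the integral over $\mathcal F_1$ for $f'$ tends to the one for $f$. By uniform
convergence and \eqref{coefficients}, the sum of the terms with $x\ne0$ tends to the
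series for $f$. The terms with $x=0$ are $a_\lambda\beta(4\pi r(\lambda,z'))$, and by
\eqref{singular term} they cancel the logarithms in the limit. This proves
\eqref{limit}.
\end{proof}


\section{Borcherds products on integral models}\label{s:proof}


\subsection{The theorem up to a constant}

We quote three results over $\C$. In each of them $L$ is large.

\begin{enumerate}
\item[(i)] If $f\in M^!(L)$ is integral, there is a nonzero meromorphic section $\Psi$
of $\om^{c(0,0)}$ on $\DD^\circ$ for which $\log\|\Psi\|^2+\regtheta(f)(\,\cdot\,,1)$
is constant. This is \cite[Theorem 13.3]{Bor98} applied to $2f$. We do not need the
value of the constant.

\item[(ii)] Let $\widetilde{\mathrm{SO}}{}^+(L)$ be the group of elements of
$\mathrm{SO}(L)$ that preserve $\DD^\circ$ and act trivially on $L^\vee/L$. It has no
nontrivial characters \cite[Theorem 1.7]{GHS09}. (The hypotheses there are that $L$
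contains $\mathbb H\oplus\mathbb H$, and has $2$-rank at least $6$ and $3$-rank at
least $5$. They hold because $L\supset L_0$.)

\item[(iii)] On the quotient of $\DD^\circ$ by a neat arithmetic group, every
meromorphic function is rational and every holomorphic function is constant. This is
the Koecher principle \cite[\S 10]{BB66}, valid for $n\ge3$.
\end{enumerate}

\begin{proposition}\label{prop:constant}
Suppose that $L$ is large and $f\in M^!(L)$ is integral. Then the line bundle $\cL(f)$
on $\cS_L$ over $\Z_\Omega$ has a generator of constant norm.
\end{proposition}

\begin{proof}
\emph{The generic fiber.} The section $\Psi$ of (i) has constant norm for the
continuous metric $\|\cdot\|_f$, so it generates $\cL(f)$ over $\DD^\circ$. By
\eqref{theta formula}, this metrized bundle is invariant under
$\widetilde{\mathrm{SO}}{}^+(L)$. A holomorphic function of absolute value $1$ is
constant, so the group acts on $\Psi$ through a character, which is trivial by (ii).
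The group $\Gamma_L$ acts through $\widetilde{\mathrm{SO}}{}^+(L)$. By Proposition
\ref{prop:connected}, $\Psi$ therefore descends to a generator over $\Sh_L(\C)$.

Applying (iii) on a finite cover shows that $\Psi$ is algebraic and that
$H^0(\Sh_L,\co)=\Q$. Hence
\[
H^0(\Sh_L,\cL(f))\otimes_\Q\C=H^0(\Sh_{L,\C},\cL(f))=\C\Psi .
\]
Any nonzero $s\in H^0(\Sh_L,\cL(f))$ is thus a generator of constant norm over $\Q$.
Fix one.

We claim that for each $p\notin\Omega$ there is an integer $e_p$ such that
$p^{-e_p}s$ generates $\cL(f)$ over $\Z_{(p)}$. This will suffice. Indeed, $\cS_L$ is
of finite type, so we can take $e_p=0$ for almost all $p$, and then
$s\cdot\prod_pp^{-e_p}$ is the required generator.

\emph{Primes at which $L$ is self-dual.} By Proposition \ref{prop:connected}, the
special fiber is a prime divisor, equal to $\mathrm{div}(p)$. Take $e_p$ to be the
order of $s$ along it.

\emph{The remaining primes.} Work over $\Z_{(p)}$, and choose $L\subset L'$ and
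$Tf'=df$ as in Proposition \ref{prop:surjective}. The lattice $L'$ is large and
self-dual at $p$, so the two preceding steps show that $\cL(f')$ is trivial over
$\Z_{(p)}$. By Proposition \ref{prop:pullback}, so is $\cL(f)^d$. Since
$H^0(\Sh_L,\co)=\Q$, a generator of $\cL(f)^d$ is a rational multiple of $s^d$. We may
take it to be $p^{-a}s^d$ with $a\in\Z$.

Now pull back along $\cS_{L_0}\to\cS_L$. By Proposition \ref{prop:connected}, the
special fiber of $\cS_{L_0}$ is a prime divisor along which $p$ has order $1$. If
$e_p$ is the order of the pullback of $s$ along it, then $a=de_p$. Thus the $d$-th
power of $p^{-e_p}s$ is a generator on $\cS_L$. As $\cS_L$ is normal, $p^{-e_p}s$ is
itself a generator.
\end{proof}


\subsection{Proof of Theorem \ref{thm:main}}

It suffices to treat $K=K_L$, since the section can then be pulled back to
$\cS_K(G,\DD)$. So we must find a generator of $\cL(f)$ of norm $1$.

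Let $\Lambda_1$ and $\Lambda_2$ be the Niemeier lattices with root systems $A_2^{12}$
and $A_1^{24}$ \cite[Chapter 16]{CS99}. They are positive definite and unimodular of
rank $24$, and they have $72$ and $48$ roots. Their theta series have weight $12$ and
constant term $1$, and therefore
\begin{equation}\label{niemeier}
\theta_1-\theta_2=24\Delta,\qquad \Delta=\eta^{24}.
\end{equation}

The group $L^\vee/L$ is generated by $n+2$ elements. By Theorem
\ref{thm:nikulin}(1), there is a positive definite lattice $P$ of rank $n+14$ with the
same discriminant form as $L$. The lattice
\[
L'=L_0\oplus P
\]
is large, and has signature $(n+24,2)$. Identify its discriminant form with that of
$L$. Maximality at a prime depends only on this form, so $L'$ is maximal outside
$\Omega$. By Theorem \ref{thm:nikulin}(2) there are isometries
\[
L\oplus\Lambda_1\ \cong\ L'\ \cong\ L\oplus\Lambda_2
\]
inducing the identity on discriminant forms. They give two embeddings of $L$ in $L'$,
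and hence two morphisms
\[
j_1,j_2:\cS_L\longrightarrow\cS_{L'}
\]
over $\Z_\Omega$. Under the identification $\fS_{L'}=\fS_L$, the theta contraction for
$j_i$ is multiplication by $\theta_i$.

The form $f'=f/(24\Delta)$ lies in $M^!(L')$, and it is integral by our hypothesis on
$f$. By Proposition \ref{prop:constant}, the bundle $\cL(f')$ has a generator $s$ of
some constant norm $\kappa>0$. By Proposition \ref{prop:pullback}, each $j_i^*s$ is a
generator of $\cL(\theta_if')$ of the same norm $\kappa$. Since
$\theta_1f'-\theta_2f'=f$ by \eqref{niemeier}, the section
\[
\psi(f)=j_1^*s\otimes(j_2^*s)^{-1}
\]
generates $\cL(f)$ and has norm $\kappa/\kappa=1$. \qed


\begin{thebibliography}{AGHM18}

\bibitem[AGHM17]{AGHM17}
F.~Andreatta, E.~Z. Goren, B.~Howard, and K.~Madapusi Pera,
\emph{Height pairings on orthogonal Shimura varieties},
Compos. Math. \textbf{153} (2017), 474--534.

\bibitem[AGHM18]{AGHM18}
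F.~Andreatta, E.~Z. Goren, B.~Howard, and K.~Madapusi Pera,
\emph{Faltings heights of abelian varieties with complex multiplication},
Ann. of Math. \textbf{187} (2018), 391--531.

\bibitem[BB66]{BB66}
W.~L. Baily and A.~Borel,
\emph{Compactification of arithmetic quotients of bounded symmetric domains},
Ann. of Math. \textbf{84} (1966), 442--528.

\bibitem[Bor95]{Bor95}
R.~E. Borcherds,
\emph{Automorphic forms on $\mathrm O_{s+2,2}(\mathbf R)$ and infinite products},
Invent. Math. \textbf{120} (1995), 161--213.

\bibitem[Bor98]{Bor98}
R.~E. Borcherds,
\emph{Automorphic forms with singularities on Grassmannians},
Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[Bor99]{Bor99}
R.~E. Borcherds,
\emph{The Gross--Kohnen--Zagier theorem in higher dimensions},
Duke Math. J. \textbf{97} (1999), 219--233.

\bibitem[BBK07]{BBK07}
J.~H. Bruinier, J.~I. Burgos Gil, and U.~K\"uhn,
\emph{Borcherds products and arithmetic intersection theory on Hilbert modular
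surfaces}, Duke Math. J. \textbf{139} (2007), 1--88.

\bibitem[BHY15]{BHY15}
J.~H. Bruinier, B.~Howard, and T.~Yang,
\emph{Heights of Kudla--Rapoport divisors and derivatives of $L$-functions},
Invent. Math. \textbf{201} (2015), 1--95.

\bibitem[CS99]{CS99}
J.~H. Conway and N.~J.~A. Sloane,
\emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[GHS09]{GHS09}
V.~Gritsenko, K.~Hulek, and G.~K. Sankaran,
\emph{Abelianisation of orthogonal groups and the fundamental group of modular
varieties}, J. Algebra \textbf{322} (2009), 463--478.

\bibitem[H\"or14]{Hor14}
F.~H\"ormann,
\emph{The geometric and arithmetic volume of Shimura varieties of orthogonal type},
CRM Monograph Series 35, Amer. Math. Soc., 2014.

\bibitem[HM20]{HM20}
B.~Howard and K.~Madapusi Pera,
\emph{Arithmetic of Borcherds products},
Ast\'erisque \textbf{421} (2020), 187--297; arXiv:1710.00347.

\bibitem[HM22]{HM22}
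B.~Howard and K.~Madapusi,
\emph{Kudla's modularity conjecture on integral models of orthogonal Shimura
varieties}, arXiv:2211.05108.

\bibitem[KM16]{KM16}
W.~Kim and K.~Madapusi Pera,
\emph{2-adic integral canonical models},
Forum Math. Sigma \textbf{4} (2016), e28.

\bibitem[Kis10]{Kis10}
M.~Kisin,
\emph{Integral models for Shimura varieties of abelian type},
J. Amer. Math. Soc. \textbf{23} (2010), 967--1012.

\bibitem[Kud03]{Kud03}
S.~S. Kudla,
\emph{Integrals of Borcherds forms},
Compositio Math. \textbf{137} (2003), 293--349.

\bibitem[Lan13]{Lan13}
K.-W. Lan,
\emph{Arithmetic compactifications of PEL-type Shimura varieties},
London Math. Soc. Monographs 36, Princeton Univ. Press, 2013.

\bibitem[Ma19]{Ma19}
S.~Ma,
\emph{Quasi-pullback of Borcherds products},
Bull. Lond. Math. Soc. \textbf{51} (2019); arXiv:1801.08333.

\bibitem[Mad16]{Mad16}
K.~Madapusi Pera,
\emph{Integral canonical models for Spin Shimura varieties},
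Compos. Math. \textbf{152} (2016), 769--824.

\bibitem[Mad19]{Mad19}
K.~Madapusi Pera,
\emph{Toroidal compactifications of integral models of Shimura varieties of Hodge
type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 393--514.

\bibitem[McG03]{McG03}
W.~J. McGraw,
\emph{The rationality of vector valued modular forms associated with the Weil
representation}, Math. Ann. \textbf{326} (2003), 105--122.

\bibitem[M\"ul24]{Mul24}
M.~K.-H. M\"uller,
\emph{The basis problem for modular forms for the Weil representation},
arXiv:2407.01205.

\bibitem[Nik80]{Nik80}
V.~V. Nikulin,
\emph{Integral symmetric bilinear forms and some of their applications},
Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[Zem20]{Zem20}
S.~Zemel,
\emph{Seesaw identities and theta contractions with generalized theta functions, and
restrictions of theta lifts}, arXiv:2009.06012.

\end{thebibliography}

\end{document}
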